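\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\begin{document}
\title[Optimal regularity for $1$-Laplace equations]{Optimal regularity for singular $1$-Laplace equations and total variation denoising}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the regularity of solutions to
$$\Delta_1u=b(u-g),$$
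where $\Delta_1$ is the $1$-Laplace operator and $b$ is increasing. This class contains the Rudin--Osher--Fatemi model and, after a change of unknown, the singular equation $-\Delta_1u=h(u)f$. In every dimension and in any open set we prove that the singular parts of the gradients satisfy $D^su=\theta D^sg$ with $0\le\theta\le1$. This extends to the Cantor part the theorem of Caselles, Chambolle and Novaga on jumps. We also prove that $u$ inherits local $W^{1,q}$ regularity from $g$ for every $1\le q<\infty$. For the denoising problem this holds up to the boundary of any smooth domain, convex or not. The local results extend to the total variation flow. For the singular Dirichlet problem we prove continuity up to the boundary in $C^2$ domains and we find the sharp H\"older exponent, which equals $1/2$ for smooth domains and data.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

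This paper is about the regularity of solutions to the singular problem
\begin{equation}\label{pb}
\begin{cases}
\displaystyle-\Delta_1u:=-\Div\Big(\frac{Du}{|Du|}\Big)=h(u)f&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$ is a bounded open set, $f$ is positive, and $h$ is a decreasing function which blows up at the origin, such as $h(s)=s^{-\gamma}$. The operator $\Delta_1$ is invariant under increasing changes of the unknown, so $v=-\log h(u)$ solves $\Delta_1v=-e^{-(v-\log f)}$. Hence \eqref{pb} belongs to the family
\begin{equation}\label{eq}
\Delta_1u=b(u-g),\qquad b\text{ increasing},
\end{equation}
and we prove the interior results in this generality. For $b(s)=s$, \eqref{eq} is the implicit time step of the total variation flow. It is also the Euler--Lagrange equation of the denoising model of Rudin, Osher and Fatemi (\cite{ROF}),
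\begin{equation}\label{rof}
\min_{w\in BV(\Omega)\cap L^2(\Omega)}\ |Dw|(\Omega)+\frac12\int_\Omega(w-g)^2 .
\end{equation}

Existence and uniqueness for \eqref{pb} are due to De Cicco, Giachetti, Oliva and Petitta (\cite{DGOP}), whose paper is our starting point. Their solutions lie in $BV_\loc(\Omega)$, and their question on global $BV$ regularity was answered in \cite{MOP}. The gradient of a $BV$ function has an absolutely continuous part, a jump part and a Cantor part. Since $\Delta_1$ has no ellipticity across the level sets, each of them may be present in a solution. The basic regularity question is whether the equation can \emph{create} singularities that the datum does not have.

\medskip

This question has mostly been studied for \eqref{rof}. If $N=1$, then $|Du|\le|Dg|$ as measures (see \cite{BF,BCNO,GL}). For $N\ge2$, Caselles, Chambolle and Novaga (\cite{CCN1}) proved that the jump set of $u$ is contained in that of $g$. The height of the jumps was estimated in \cite{CJN}, and more general models are treated in \cite{V,CL}. These arguments take place near the hypersurfaces on which $u$ jumps, and they do not see the Cantor part. As far as we know, the corresponding statement for the Cantor part has remained open in every dimension $N\ge2$. The closest result is due to \L asica and Rybka (\cite{LR}), who compared the total masses, $|D^su|(\Omega)\le|D^sg|(\Omega)$, when $\Omega$ is convex.

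The situation for Sobolev regularity is similar. Brezis (\cite{Br}) obtained optimal results for $N=1$ and asked about higher dimensions. Continuity and Lipschitz bounds were proved in \cite{CCN2,Me,Po}. The $W^{1,q}$ estimates with $q<\infty$ that we are aware of are global and require a convex domain (\cite{Po,LR}).

\medskip

Our main result, Theorem \ref{main}, answers both questions, and it is purely local. Every solution of \eqref{eq} with $g\in BV_\loc$ satisfies
$$D^su=\theta\,D^sg,\qquad 0\le\theta\le1 .$$
So the singular part of $Du$ lives where that of $Dg$ does, has the same direction, and is not larger. Moreover $g\in W^{1,q}_\loc$ implies $u\in W^{1,q}_\loc$ for all $1\le q<\infty$. For $q>1$ the estimate does not involve any norm of $u$. For \eqref{rof} we also obtain $W^{1,q}$ bounds up to the boundary without convexity (Theorem \ref{neumann}).

The Dirichlet problem \eqref{pb} behaves differently near $\partial\Omega$, because the level sets of $u$ meet the boundary tangentially. Gallo, Petitta and Squassina (\cite{GPS}) recently asked which conditions on $\Omega$ make the solution continuous, or Lipschitz, up to the boundary. The question is posed there for $f=1$ and convex $\Omega$. We prove that continuity holds in every $C^2$ domain and may fail in convex $C^{1,1}$ domains. If the boundary has $2+\alpha$ derivatives, $0<\alpha\le2$, the sharp H\"older exponent is $\alpha/(2+\alpha)$ (Theorem \ref{boundary}). In particular, Lipschitz continuity may fail in smooth convex domains.

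\medskip

Let us explain the method. As is classical for problems with linear growth (see \cite{Bi}), we add a small viscosity and differentiate the equation. A derivative $w=\partial_eu$ then solves a linear equation whose matrix is essentially bounded by $1/|w|$. In \cite{LR,Po} the Sobolev bounds come from global test functions, and convexity gives a sign to the boundary term. We test with $\zeta^2\beta(w)$, where $\zeta$ is a cut-off function. This costs an error $|\nabla\zeta|^2\beta(w)^2/(w\beta'(w))$. To detect the singular part, $\beta$ must vanish below a large level $k$ and tend to $1$ at infinity. The point is that, if $\beta$ approaches $1$ slowly enough, the error is at most $Cw/k$. It is then controlled by the total variation, and it disappears as $k\to\infty$.

At the boundary we estimate the distance between two level sets, as was done in the interior in \cite{CCN2,Me}. Near $\partial\Omega$ they solve obstacle problems. We combine quadratic growth, nondegeneracy and localization by paraboloids, which are classical tools (\cite{Ca}), at a scale adapted to the degeneracy of the obstacle problem.

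\medskip

The results are stated in Section \ref{results}. Sections \ref{apriori} and \ref{limit} deal with \eqref{eq} and \eqref{rof}, and Sections \ref{singular} and \ref{bdry} with \eqref{pb}. Section \ref{final} treats the total variation flow and anisotropic operators, and contains the examples which show optimality.

\section{Notations and preliminaries}

Throughout, $N\ge2$ and $\Omega\subset\R^N$ is open. When $\partial\Omega$ is Lipschitz, $\nu$ is its outer normal. For $BV$ functions we follow \cite{AFP}. We write $Dw=\nabla w\,dx+D^sw$, $D^sw=D^jw+D^cw$, and $D_ew=e\cdot Dw$ for a unit vector $e$. The perimeter in $\R^N$ is denoted by $P$. If $\Omega$ is bounded and Lipschitz and $w\ge0$, the coarea formula reads
\begin{equation}\label{coarea}
\|w\|_{BV}:=|Dw|(\Omega)+\int_{\partial\Omega}w\,d\mathcal H^{N-1}=\int_0^\infty P(\{w>s\})\,ds .
\end{equation}

Let $\Psi:\R\to[0,\infty)$ be convex and vanish on $(-\infty,0]$, and let $\Psi^\infty=\lim_{s\to\infty}\Psi(s)/s\in(0,\infty]$. For a real measure $\mathfrak m=\mathfrak m^adx+\mathfrak m^s$ we set
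$$\Psi(\mathfrak m)=\Psi(\mathfrak m^a)\,dx+\Psi^\infty(\mathfrak m^s)^+ .$$
For $0\le\varphi\in C_c(\Omega)$, the map $\mathfrak m\mapsto\int\varphi\,d\Psi(\mathfrak m)$ is weakly$^*$ lower semicontinuous (\cite[Section 2.6]{AFP}). If $\rho$ is a mollifier, Jensen's inequality gives $\Psi(\mathfrak m*\rho)\le\Psi(\mathfrak m)*\rho$.

\medskip

Let $\|z\|_\infty\le1$ and $w\in BV_\loc(\Omega)$. Assume that either $w,\Div z\in L^2_\loc$, or $w\in L^\infty_\loc$ and $\Div z\in L^1_\loc$. Anzellotti's pairing $(z,Dw):=\Div(wz)-w\Div z$ is then a measure, and $|(z,Dw)|\le|Dw|$. If $\Omega$ is bounded and Lipschitz and $\Div z\in L^1(\Omega)$, then $z$ has a normal trace with $|[z,\nu]|\le1$, and
\begin{equation}\label{green}
-\int_\Omega w\Div z=\int_\Omega(z,Dw)-\int_{\partial\Omega}w[z,\nu]\,d\mathcal H^{N-1}\qquad\forall w\in BV(\Omega)\cap L^\infty(\Omega)
\end{equation}
(see \cite{An}). As usual, $\Delta_1u=H$ means that there is a field $z$ with
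$$\|z\|_\infty\le1,\qquad\Div z=H,\qquad(z,Du)=|Du| .$$

\medskip

A set $E$ is a \emph{$K$-minimizer} if $P(E)\le P(G)+K|E\triangle G|$ for every bounded $G\subset\R^N$. We always take the open representative whose boundary is the support of $D\chi_E$; this boundary is Lebesgue negligible. We use the following facts (\cite[Chapters 21, 26, 28]{Ma}, \cite[Theorem 15.5]{Gi}).
\begin{itemize}
\item[(P1)] A sequence of $K$-minimizers $E^j$ contained in a fixed ball has a subsequence converging in $L^1$ to a $K$-minimizer $E$. Limits of points of $\partial E^j$ belong to $\partial E$.
\item[(P2)] Blow-ups of $E$ at boundary points are minimizing cones. A nonempty minimizing cone contained in a half-space is that half-space.
\item[(P3)] If $\{x_N>0\}$ is a blow-up of $E$ at $0$, then in a fixed small cylinder around $0$ the sets $E^j$ are, for large $j$, epigraphs of functions which are bounded in $C^{1,1/4}$ and have slope at most $1/4$.
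\end{itemize}

\subsection*{Notations}
We set $G_t(s)=(s-t)^+$. If $s=k+\beta$ with $k\ge0$ an integer and $0<\beta\le1$, then $\mathcal C^s$ stands for $C^{k,\beta}$; for instance $\mathcal C^4=C^{3,1}$. The positive constants $c,C$ may change from line to line.

\section{Assumptions and main results}\label{results}

In \eqref{eq} we assume that
\begin{equation}\label{b}\tag{b}
b\in C^1(\R),\qquad0<\mu\le b'\le M .
\end{equation}
If $u$ and $g$ are locally bounded, any $b\in C^1$ with $b'>0$ is locally of this kind, after a modification outside the range of $u-g$.

\begin{theorem}\label{main}
Let $b$ satisfy \eqref{b}, let $g\in L^2_\loc(\Omega)$, and let $u\in BV_\loc(\Omega)\cap L^2_\loc(\Omega)$ solve \eqref{eq}.
\begin{itemize}
\item[(i)] If $g\in BV_\loc(\Omega)$, there is a Borel function $\theta:\Omega\to[0,1]$ such that
$$D^su=\theta\,D^sg .$$
In particular $|D^cu|\le|D^cg|$ and $|D^ju|\le|D^jg|$ as measures, and $g\in W^{1,1}_\loc(\Omega)$ implies $u\in W^{1,1}_\loc(\Omega)$.
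\item[(ii)] If $g\in W^{1,q}_\loc(\Omega)$ with $1<q<\infty$, then $u\in W^{1,q}_\loc(\Omega)$. For concentric balls $B_R\subset B_{2R}\Subset\Omega$,
$$\|\nabla u\|_{L^q(B_R)}\le\frac{C(N,q)}{\mu}\Big(M\|\nabla g\|_{L^q(B_{2R})}+R^{\frac Nq-2}\Big).$$
\end{itemize}
\end{theorem}

For the denoising problem there is a global version.

\begin{theorem}\label{neumann}
Let $\Omega$ be bounded and Lipschitz, let $g\in W^{1,q}(\Omega)\cap L^2(\Omega)$, and let $u$ be the minimizer of \eqref{rof}. If $q=1$, then $u\in W^{1,1}(\Omega)$. If $1<q<\infty$ and $\partial\Omega$ is smooth, then $u\in W^{1,q}(\Omega)$ and
$$\|\nabla u\|_{L^q(\Omega)}\le\|\nabla g\|_{L^q(\Omega)}+C(\Omega,q)\big(1+\|g\|_{L^q(\Omega)}\big).$$
\end{theorem}

We turn to \eqref{pb}. Here $\Omega$ is bounded and Lipschitz, $0<f\in L^N(\Omega)$, and
\begin{equation}\label{h}\tag{h}
h:[0,\infty)\to(0,\infty]\text{ is continuous and strictly decreasing},\qquad h(0)=\infty .
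\end{equation}

\begin{defin}\label{def}
A nonnegative $u\in BV_\loc(\Omega)\cap L^\infty(\Omega)$ is a solution of \eqref{pb} if $h(u)f\in L^1(\Omega)$, if $\Delta_1u=-h(u)f$ with some field $z$, and if for every $t>0$
$$G_t(u)\in BV(\Omega),\qquad G_t(u)\,(1+[z,\nu])=0\quad\mathcal H^{N-1}\text{-a.e. on }\partial\Omega .$$
\end{defin}

\begin{remark}
The solution constructed in \cite[Theorems 3.3 and 3.4]{DGOP} has these properties, because $G_t(u)$ is a Lipschitz function of the power of $u$ which is shown there to lie in $BV(\Omega)$. For instance, a solution exists for $h(s)=s^{-\gamma}$, any $\gamma>0$ and any $0<f\in L^N(\Omega)$.
\end{remark}

\begin{theorem}\label{interior}
Assume \eqref{h} and $\log f\in L^\infty_\loc(\Omega)$. Let $u$ solve \eqref{pb} and set $v=-\log h(u)$. Then $v\in BV_\loc(\Omega)\cap L^\infty_\loc(\Omega)$, and the following hold.
\begin{itemize}
\item[(i)] If $f\in BV_\loc(\Omega)$, then $D^sv=\theta\,D^s\log f$ with $0\le\theta\le1$.
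\item[(ii)] If $f\in W^{1,q}_\loc(\Omega)$ with $1\le q<\infty$, then $v\in W^{1,q}_\loc(\Omega)$. If in addition $h\in C^1((0,\infty))$ and $h'<0$, then $u\in W^{1,q}_\loc(\Omega)\cap W^{1,1}(\Omega)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{boundary}
Assume \eqref{h}, let $\partial\Omega$ be of class $C^2$, and let $f$ be positive and H\"older continuous on $\overline\Omega$. If $u$ solves \eqref{pb}, then $u$ and $h(u)$ belong to $C(\overline\Omega)$. If moreover
\begin{equation}\label{alpha}
\partial\Omega\in\mathcal C^{2+\alpha},\qquad f\in\mathcal C^\alpha(\overline\Omega),\qquad0<\alpha\le2,
\end{equation}
then $h(u)\in C^{0,\frac\alpha{2+\alpha}}(\overline\Omega)$. The same is true of $u$ when $h\in C^1((0,\infty))$ and $h'<0$.
\end{theorem}

\begin{remark}
These results are sharp. Cantor parts do occur, the value $\theta=1$ is attained, and $v$ may be no more regular than $\log f$ (Example \ref{ex1}). The exponent $\alpha/(2+\alpha)$ is optimal for every $\alpha$ and $N$, and $1/2$ is optimal for $C^\infty$ domains (Example \ref{ex2}). Continuity up to the boundary may fail in $C^{1,1}$ domains (Example \ref{ex3}). In the last two examples $\Omega$ is convex and $f=1$.
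\end{remark}

\section{The approximating problems}\label{apriori}

For $\eps>0$ let $F_\eps(\xi)=\sqrt{\eps^2+|\xi|^2}+\frac\eps2|\xi|^2$. Its Hessian is bounded and
\begin{equation}\label{hess}
\eps I\le D^2F_\eps(\xi)\le\Big(\frac1{|\xi|}+\eps\Big)I .
\end{equation}

\subsection{Approximation of a local solution}
Let $u,g,b$ be as in Theorem \ref{main}. Let $z$ be the field associated with $u$, let $H=b(u-g)$, and let $\mathcal B$ be a primitive of $b$. Fix a ball $B\Subset\Omega$ with $|Du|(\partial B)=0$. Let $\bar u_n=u*\rho_n$ and $g_n=g*\rho_n$ be standard mollifications, and choose $\eps_n\to0^+$ such that $\eps_n\int_B|\nabla\bar u_n|^2\to0$. Let $u_n$ be the minimizer of
$$J_n(w)=\int_BF_{\eps_n}(\nabla w)+\int_B\mathcal B(w-g_n)\qquad\text{in }\bar u_n+H^1_0(B).$$

\begin{lemma}\label{approx}
We have $u_n\to u$ in $L^2(B)$, $\ \eps_n\int_B|\nabla u_n|^2\to0$, and $\limsup_n\int_B|\nabla u_n|\le|Du|(B)$.
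\end{lemma}

\begin{proof}
Set $J=|Du|(B)+\int_B\mathcal B(u-g)$. Since $|Du|(\partial B)=0$, we have $J_n(u_n)\le J_n(\bar u_n)\to J$.

The functions $z\cdot\nabla\bar u_n$ converge to $(z,Du)=|Du|$ as distributions, and they are dominated by $|Du|*\rho_n$. Hence $\int_Bz\cdot\nabla\bar u_n\to|Du|(B)$, and
$$\int_B|\nabla u_n|\ge\int_Bz\cdot\nabla u_n=|Du|(B)-\int_BH(u_n-\bar u_n)+o(1).$$
Let $e_n=(u_n-g_n)-(u-g)$. By \eqref{b},
$$\mathcal B(u_n-g_n)\ge\mathcal B(u-g)+He_n+\tfrac\mu2e_n^2 .$$
Since $e_n-(u_n-\bar u_n)\to0$ in $L^2(B)$, adding the two inequalities gives
$$J_n(u_n)\ge J+\frac{\eps_n}2\int_B|\nabla u_n|^2+\frac\mu2\int_Be_n^2+o(1).$$
This proves the first two claims. The third follows from $\limsup J_n(u_n)\le J$, because now $\int_B\mathcal B(u_n-g_n)\to\int_B\mathcal B(u-g)$.
\end{proof}

\subsection{The local estimate}
Fix a unit vector $e$ and set $w_n=\partial_eu_n$ and $c_n=b'(u_n-g_n)\in[\mu,M]$. By Lemma \ref{approx}, $w_n\,dx\to D_eu$ weakly$^*$ in $B$.

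\begin{lemma}\label{key}
Let $k\ge0$. Let $\beta$ be a Lipschitz, piecewise $C^1$ function with $\beta=0$ on $(-\infty,k]$ and $\beta'>0$ on $(k,\infty)$. Set
$$\Gamma(s)=\frac{\beta(s)^2}{s\beta'(s)}\ \text{ for }s>k,\qquad\Gamma(s)=0\ \text{ for }s\le k,$$
and assume that $\Gamma(s)\le Cs^+$. Then, for every $\zeta\in C^1_c(B)$,
\begin{equation}\label{keyeq}
\int_Bc_n\zeta^2\beta(w_n)(w_n-\partial_eg_n)\le\int_B|\nabla\zeta|^2\,\Gamma(w_n)+o(1)\qquad\text{as }n\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
The equation $\Div DF_{\eps_n}(\nabla u_n)=b(u_n-g_n)$ is uniformly elliptic, so $u_n\in H^2_\loc(B)$ by difference quotients. With $A_n=D^2F_{\eps_n}(\nabla u_n)$, the function $w_n\in H^1_\loc(B)$ is a weak solution of
$$\Div(A_n\nabla w_n)=c_n(w_n-\partial_eg_n).$$
We test with $\zeta^2\beta(w_n)$ and complete the square. The left-hand side of \eqref{keyeq} equals
$$-\int_B\Big(\zeta^2\beta'(w_n)A_n\nabla w_n\cdot\nabla w_n+2\zeta\beta(w_n)A_n\nabla w_n\cdot\nabla\zeta\Big)\le\int_{\{w_n>k\}}\frac{\beta(w_n)^2}{\beta'(w_n)}A_n\nabla\zeta\cdot\nabla\zeta .$$
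On $\{w_n>k\}$ we have $A_n\le(w_n^{-1}+\eps_n)I$ by \eqref{hess}. So the last integral is at most
$$\int_B|\nabla\zeta|^2\Gamma(w_n)+C\eps_n\int_B|\nabla\zeta|^2w_n^2,$$
and the second term tends to zero by Lemma \ref{approx}.
\end{proof}

\subsection{The estimate up to the boundary for the Neumann problem}

\begin{lemma}\label{global}
Let $\Omega$ be bounded and smooth, $g\in C^\infty(\overline\Omega)$, $1<q<\infty$ and $0<\eps<1$. Let $u_\eps$ minimize $\int_\Omega F_\eps(\nabla w)+\frac12\int_\Omega(w-g)^2$ in $H^1(\Omega)$. Then, with $C=C(\Omega,q)$,
$$(1-C\eps)\|\nabla u_\eps\|_{L^q(\Omega)}\le\|\nabla g\|_{L^q(\Omega)}+C\big(1+\|g\|_{L^q(\Omega)}\big).$$
\end{lemma}

\begin{proof}
Write $u=u_\eps$. This function solves a uniformly elliptic conormal problem, so $u\in C^\infty(\overline\Omega)$ (\cite[Chapter 10]{LU}) and $\partial_\nu u=0$. Testing with monotone functions of $u$ gives $\|u\|_{L^q}\le\|g\|_{L^q}$. Hence $H=u-g$ satisfies $\|H\|_{L^q}\le2\|g\|_{L^q}$. Set
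$$W=\sqrt{\eps^2+|\nabla u|^2},\quad\sigma=\frac{\nabla u}W,\quad\Pi=I-\sigma\otimes\sigma,\quad A=\frac\Pi W+\eps I,\quad z=(1+\eps W)\sigma .$$
Then $\Div z=H$, $Dz=AD^2u$, $D\sigma=\Pi D^2u/W$ and $\nabla W=D^2u\,\sigma$.

\medskip
{\it The differentiated equation.} We multiply $\nabla\Div z=\nabla H$ by $W^{q-1}\sigma$ and integrate by parts. Since $\tr(AD^2u\,\Pi D^2u)\ge0$, we get
\begin{equation}\label{n1}
\int_\Omega W^{q-1}\sigma\cdot\nabla H+(q-1)\int_\Omega W^{q-2}A\nabla W\cdot\nabla W\le\int_{\partial\Omega}W^{q-1}A\nabla W\cdot\nu .
\end{equation}
On $\partial\Omega$ the vector $\sigma$ is tangent, so $WA\nu=(1+\eps W)\nu$. Differentiating $\nabla u\cdot\nu=0$ along $\sigma$ gives $|\partial_\nu W|\le CW$. So the right-hand side of \eqref{n1} is at most $C\int_{\partial\Omega}W^{q-1}(1+\eps W)$.

\medskip
{\it A trace inequality involving only $A\nabla W$.} Let $X$ be a smooth extension of $\nu$. The divergence of the matrix $WA$ is
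$$-\sigma\Div\sigma-\Pi\nabla W/W+\eps\nabla W,$$
and the equation gives $|\Div\sigma|\le|H|+\eps|\nabla W|$. Both $|\Pi\nabla W|/W$ and $\eps|\nabla W|$ are at most $|A\nabla W|$. Therefore
$$\int_{\partial\Omega}W^{q-1}(1+\eps W)=\int_\Omega\Div\big(W^{q-1}\,WAX\big)\le C\int_\Omega W^{q-1}\big(1+\eps W+|H|+|A\nabla W|\big).$$

\medskip
{\it Conclusion.} We have $|A\nabla W|^2\le W^{-1}(1+\eps W)A\nabla W\cdot\nabla W$. By Young's inequality, the term with $|A\nabla W|$ is absorbed in \eqref{n1} at the cost of $C\int_\Omega W^{q-1}(1+\eps W)$. As $\sigma\cdot\nabla H\ge W-\eps-|\nabla g|$, we are left with
$$\int_\Omega W^q\le\int_\Omega W^{q-1}\big(|\nabla g|+C(1+|H|+\eps W)\big).$$
H\"older's inequality ends the proof.
\end{proof}

\section{The limit as $\eps\to0^+$}\label{limit}

In this section cut-off functions are supported in a ball $B\Subset\Omega$. By shrinking $B$ slightly we may always assume that $|Du|(\partial B)=0$.

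\begin{proof}[Proof of Theorem \ref{main}]
We proceed in three steps.

\medskip
{\it Proof of (i) when $b(s)=s/\tau$, $\tau>0$.} For $k>0$ let
$$\Psi_k(s)=\Big[\big(\sqrt{s^+}-\sqrt k\big)^+\Big]^2,\qquad\beta=\Psi_k' .$$
For $s>k$ we have $\beta(s)=1-\sqrt{k/s}$ and $\Gamma(s)\le2\sqrt{s/k}\le2s/k$. By convexity,
$$\Psi_k(w_n)-\Psi_k(\partial_eg_n)\le\beta(w_n)(w_n-\partial_eg_n).$$
Since $c_n=1/\tau$, Lemma \ref{key} yields
$$\int_B\zeta^2\Psi_k(w_n)\le\int_B\zeta^2\Psi_k(\partial_eg_n)+\frac{2\tau}k\|\nabla\zeta\|_\infty^2\int_B|\nabla u_n|+o(1).$$
We use lower semicontinuity on the left, and Jensen's inequality and Lemma \ref{approx} on the right. This gives
\begin{equation}\label{sing}
\int\zeta^2\,d\Psi_k(D_eu)\le\int\zeta^2\,d\Psi_k(D_eg)+\frac{2\tau}k\|\nabla\zeta\|^2_\infty|Du|(B).
\end{equation}
Now $\Psi_k^\infty=1$, $\Psi_k(s)\le s^+$, and $\Psi_k\to0$ pointwise as $k\to\infty$. By dominated convergence the absolutely continuous parts disappear in the limit. Since $\zeta$ and $B$ are arbitrary,
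\begin{equation}\label{dir}
(e\cdot D^su)^+\le(e\cdot D^sg)^+\qquad\text{as measures, for every unit vector }e .
\end{equation}
In particular we can write $D^su=\xi|D^sg|$ and $D^sg=\xi_0|D^sg|$ with $|\xi_0|=1$. Using a countable dense set of directions, we see that at $|D^sg|$-a.e. point $(e\cdot\xi)^+\le(e\cdot\xi_0)^+$ for all $e$. Taking $e\perp\xi_0$ gives $\xi=\theta\xi_0$, and taking $e=\pm\xi_0$ gives $0\le\theta\le1$.

\medskip
{\it Proof of (i) for a general $b$.} The function $H=b(u-g)$ belongs to $BV_\loc\cap L^2_\loc$, and $\Delta_1u=u-\tilde g$ with $\tilde g=u-H$. By the first step,
$$D^su=\tilde\theta\,(D^su-D^sH),\qquad0\le\tilde\theta\le1 .$$
By the chain rule (\cite[Theorem 3.96]{AFP}), $D^sH=a\,(D^su-D^sg)$ for a Borel function $a$ with values in $[\mu,M]$. Therefore
$$D^su=\frac{a\tilde\theta}{1-\tilde\theta+a\tilde\theta}\,D^sg,$$
and the coefficient lies in $[0,1]$. Jump parts are concentrated on sets of $\sigma$-finite $\mathcal H^{N-1}$ measure, and Cantor parts vanish on such sets. So the identity holds for the two parts separately.

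\medskip
{\it Proof of (ii).} For $L>1$ let $\beta(s)=\min\{(s^+)^{q-1},Ls^+\}$ and $\Psi(s)=\int_0^s\beta$. Then $\beta$ is Lipschitz and $\Gamma\le\beta/\min\{1,q-1\}$. We apply Lemma \ref{key} with $k=0$ and $\zeta=\eta^q$, where $0\le\eta\in C^1_c(B)$. With $C_q=q^2/\min\{1,q-1\}$ we get
$$\int_{\{\eta>0\}}\eta^{2q}\beta(w_n)(w_n-Y_n)\le o(1),\qquad Y_n=\frac M\mu(\partial_eg_n)^++\frac{C_q}\mu\frac{|\nabla\eta|^2}{\eta^2}.$$
Since $\Psi$ is convex and $\Psi(s)\le(s^+)^q/q$, it follows that
$$\int_B\eta^{2q}\Psi(w_n)\le\frac1q\|\eta^2Y_n\|_{L^q}^q+o(1).$$
Here $\Psi^\infty=\infty$. Letting $n\to\infty$ and then $L\to\infty$, we find that $(D_eu)^+$ is absolutely continuous on $\{\eta>0\}$ and that
\begin{equation}\label{lq}
\|\eta^2(\partial_eu)^+\|_{L^q}\le\frac M\mu\|\eta^2(\partial_eg)^+\|_{L^q}+\frac{C_q}\mu\big\||\nabla\eta|^2\big\|_{L^q}.
\end{equation}
It remains to take $e=\pm e_1,\dots,\pm e_N$ and a standard cut-off function $\eta$.
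\end{proof}

\begin{proof}[Proof of Theorem \ref{neumann}]
The minimizer belongs to $BV(\Omega)$ and solves $\Delta_1u=u-g$ (see \cite{ACM}). So the case $q=1$ follows from Theorem \ref{main}(i).

Let $q>1$. The map $g\mapsto u$ is a contraction in $L^2(\Omega)$, so by density we may assume that $g\in C^\infty(\overline\Omega)$. Let $u_\eps$ be as in Lemma \ref{global}. By lower semicontinuity, the energy \eqref{rof} of any weak $L^2$ limit of $u_\eps$ does not exceed that of any $w\in H^1(\Omega)$. Such $w$ are dense in energy and the minimizer is unique, so $u_\eps\rightharpoonup u$. The estimate follows from Lemma \ref{global}.
\end{proof}

\section{The singular problem: interior regularity}\label{singular}

In this section and in the next one, $u$ is a solution of \eqref{pb} and
$$\Lambda=h(u),\qquad E_\lambda=\{x\in\Omega:\Lambda(x)<\lambda\}\quad(\lambda>0).$$
By \eqref{h}, each $E_\lambda$ is either empty or of the form $\{u>t\}$ with $t>0$. The next lemma is the usual level set formulation (compare \cite{ACC,CCN1}).

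\begin{lemma}\label{levels}
For every $\lambda>0$ and every $G\subset\Omega$ of finite perimeter,
\begin{equation}\label{cal}
\int_G\Lambda f\le P(G),\qquad\int_{E_\lambda}\Lambda f=P(E_\lambda).
\end{equation}
The set $E_\lambda$ minimizes $P(G)-\lambda\int_Gf$ among the subsets of $\Omega$. Finally, let $D\subset\Omega$ satisfy
\begin{equation}\label{inner}
P(D)\le P(G)+\kappa|D\setminus G|\qquad\forall G\subset D,
\end{equation}
and let $f\ge f_0>0$ in $D$. Then $\Lambda\le\kappa/f_0$ a.e. in $D$.
\end{lemma}

\begin{proof}
The inequality in \eqref{cal} is \eqref{green} with $w=\chi_G$.

Let $t>0$. We have $|Du|=|DG_t(u)|+|D(u-G_t(u))|$, and the pairing is linear. So $(z,Du)=|Du|$ forces $(z,DG_t(u))=|DG_t(u)|$. By \eqref{green} and the boundary condition, $\|G_t(u)\|_{BV}=\int_\Omega G_t(u)\Lambda f$. By \eqref{coarea}, this means that
$$\int_t^\infty\Big(P(\{u>s\})-\int_{\{u>s\}}\Lambda f\Big)ds=0 .$$
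The integrand is nonnegative, so it vanishes for a.e. $s>0$. It then vanishes for every $s>0$, by approximation from above and lower semicontinuity of the perimeter. This proves \eqref{cal}.

Minimality follows from
$$P(G)-\lambda\int_Gf\ge\int_G(\Lambda-\lambda)f\ge\int_{E_\lambda}(\Lambda-\lambda)f=P(E_\lambda)-\lambda\int_{E_\lambda}f .$$
Lastly, by \eqref{cal} and the submodularity of the perimeter,
$$\lambda f_0|D\setminus E_\lambda|\le P(D\cup E_\lambda)-P(E_\lambda)\le P(D)-P(D\cap E_\lambda)\le\kappa|D\setminus E_\lambda| .$$
Hence $|D\setminus E_\lambda|=0$ when $\lambda>\kappa/f_0$.
\end{proof}

Every bounded open set $D$ of class $C^2$ satisfies \eqref{inner} for some $\kappa$. To see this, apply the divergence theorem to a $C^1$ extension $X$ of its outer normal with $|X|\le1$. For a ball of radius $R$ one can take $\kappa=N/R$.

\begin{proof}[Proof of Theorem \ref{interior}]
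The function $v=-\log\Lambda$ is bounded from above, because $u$ is bounded. It is locally bounded from below, by Lemma \ref{levels} applied to balls.

For $k\in\R$, the superlevel sets of $w=(v+k)^+$ are among the sets $E_\lambda$. So \eqref{coarea} and \eqref{cal} give $\|w\|_{BV}=\int_\Omega w\Lambda f<\infty$, and then \eqref{green} forces $(z,Dw)=|Dw|$. Taking $k$ large, we conclude that $v\in BV_\loc(\Omega)$ and
$$\Delta_1v=-e^{-(v-g)},\qquad g=\log f .$$
Since $v-g$ is locally bounded, Theorem \ref{main} applies in every open subset with compact closure in $\Omega$. This gives the claims on $v$.

If $h'$ is continuous and negative, then $u$ is locally a $C^1$ function of $v$, so $u\in W^{1,q}_\loc(\Omega)$. Moreover $\|u\|_{BV}=\int_\Omega u\Lambda f<\infty$ by \eqref{cal}, in agreement with \cite{MOP}. Hence $u\in W^{1,1}(\Omega)$.
\end{proof}

\section{The singular problem: regularity up to the boundary}\label{bdry}

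Here we prove Theorem \ref{boundary}. Let $\gamma_0$ be a H\"older exponent of $f$, with $\gamma_0=\min\{\alpha,1\}$ under \eqref{alpha}. Multiplying $f$ and dividing $h$ by a constant, we may assume that $f\ge1$ in $\Omega$. We extend $f$ to $\R^N$ with the same regularity. Constants depend only on $\Omega$, $f$ and $\alpha$.

By Lemma \ref{levels} with $D=\Omega$, we have $\Lambda<\lambda^*$ for a constant $\lambda^*$. We only consider levels $\lambda\le\lambda^*$. The divergence theorem for an extension of $\nu$ gives, for every bounded $G\subset\R^N$ of finite perimeter,
$$P(G\cap\Omega)\le P(G)+P(\Omega)-P(G\cup\Omega)\le P(G)+C|G\setminus\Omega| .$$
Comparing $E_\lambda$ with $G\cap\Omega$, we see that the sets $E_\lambda$ are $K$-minimizers, with $K$ independent of $\lambda$. We identify them with their open representatives.

\subsection{Reduction to an obstacle problem}
Given $x_0\in\partial\Omega$, we use coordinates $(x,x_N)\in\R^{N-1}\times\R$ with origin $x_0$ and $e_N=-\nu(x_0)$. Locally $\Omega=\{x_N>\psi(x)\}$, with $\psi(0)=0$ and $\nabla\psi(0)=0$. Balls of $\R^{N-1}$ are denoted by $B'_r$. We write $a(\xi)$ for the Hessian of $\sqrt{1+|\xi|^2}$, and $\cM w=a(\nabla w):D^2w$ for the mean curvature operator.

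\begin{lemma}\label{graph}
There are constants $r_0$, $\eta_0<r_0/2$ and $C$ with the following property. If $\dist(x_0,E_\lambda)\le\eta_0$, then $E_\lambda=\{x_N>w(x)\}$ in $B'_{r_0}\times(-r_0,r_0)$, where
$$\psi\le w,\qquad|w|\le r_0/2,\qquad|\nabla w|\le1,\qquad\|w\|_{C^{1,1/4}}\le C .$$
Moreover $w\in W^{2,s}_\loc$ for all $s<\infty$, $|\cM w|\le K$, and
\begin{equation}\label{obst}
\cM w\le\lambda f(x,w)\qquad\text{a.e. in }B'_{r_0}.
\end{equation}
In $\{w>\psi\}$ the function $w$ is of class $C^2$, and equality holds in \eqref{obst}.
\end{lemma}

\begin{proof}
Suppose that the first claim fails with $r_0=1/j$, $\eta_0=1/j^2$ and $C=j$, for all large $j$. In the above coordinates we obtain $K$-minimizers $E^j$ with $\dist(0,E^j)\le j^{-2}$. They all avoid a fixed ball $B_\varrho(-\varrho e_N)$, by the exterior ball condition. By (P1), a subsequence converges to a $K$-minimizer which avoids this ball and has $0$ on its boundary. By (P2), its blow-up at $0$ is $\{x_N>0\}$. Then (P3) gives a contradiction for large $j$.

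By $K$-minimality, $|\cM w|\le K$ in the weak sense, so $w\in W^{2,s}_\loc$ by elliptic regularity. By Lemma \ref{levels}, $w$ minimizes
$$\int\Big(\sqrt{1+|\nabla w|^2}+\lambda\int_0^wf(x,t)\,dt\Big)dx$$
among small compactly supported perturbations lying above $\psi$. This gives \eqref{obst}, with equality in $\{w>\psi\}$, where Schauder's theory applies.
\end{proof}

\subsection{Separation at a free boundary point}
Fix $0<\lambda_1<\lambda_2\le\lambda^*$ and set
$$\delta=\lambda_2-\lambda_1,\qquad E_i=E_{\lambda_i},\qquad U=\Omega\setminus\overline{E_2}.$$

\begin{lemma}\label{gap}
There is $\eta(\delta)>0$ such that
$$\dist(x_0,E_1)\ge\eta(\delta)\qquad\text{for every }x_0\in\partial\Omega\cap\overline{E_2}\cap\overline U .$$
Under \eqref{alpha} one can take $\eta(\delta)=c\,\delta^{1+2/\alpha}$.
\end{lemma}

\begin{proof}
We may assume that $\dist(x_0,E_1)\le\eta_0$. Let $w_1,w_2$ be given by Lemma \ref{graph}, and let $V_i=w_i-\psi$. Then
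$$V_1\ge V_2\ge0,\qquad V_2(0)=0,\qquad0\in\overline{\{V_2>0\}} .$$
Since $\dist(x_0,E_1)\ge V_1(0)/2$, it suffices to bound $V_1(0)$ from below. Define
\begin{align*}
\cF(x,s,\xi,X)&=a(\nabla\psi(x)+\xi):(D^2\psi(x)+X)-\lambda_2f(x,\psi(x)+s),\\
Q(x)&=-\cF(x,0,0,0),
\end{align*}
and write $\cF[V]=\cF(x,V,\nabla V,D^2V)$. By \eqref{obst} and $f\ge1$,
$$\cF[V_1]\le-\delta,\qquad\cF[V_2]\le0\quad\text{a.e.},\qquad\cF[V_2]=0\quad\text{in }\{V_2>0\}.$$
By Bony's maximum principle (\cite{Bo}), the inequalities also hold in the viscosity sense. That is, if $\varphi$ is $C^2$ near $x$ and $\varphi-V_1$ has a local maximum at $x$, then
\begin{equation}\label{visc}
\cF(x,V_1(x),\nabla\varphi(x),D^2\varphi(x))\le-\delta .
\end{equation}
The same argument for $V_2$, with $\varphi=0$, gives $Q(0)\ge0$.

We distinguish two cases. In Case B, \eqref{alpha} holds with $\alpha>1$. Case A covers everything else. Below, $r_1\le\min\{1,r_0/12\}$ is a small constant.

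\medskip
{\it Step 1. Second derivatives of $V_2$.} Let $r\le r_1$ and let $x\in B'_{2r}$ satisfy $V_2(x)>0$. Let $\bar x$ be a nearest zero of $V_2$, and set $d=|x-\bar x|\le2r$. The function $a(\nabla w_2):D^2V_2$ is bounded. So the Harnack inequality (\cite[Theorems 9.20 and 9.22]{GT}) in $B'_{4d}(\bar x)$ gives $V_2\le Cd^2$ in $B'_d(x)$. In this ball $w_2$ therefore differs by $O(d^2)$ from the first order Taylor polynomial of $\psi$ at $\bar x$. Schauder's estimate for $a(\nabla w_2):D^2w_2=\lambda_2f(x,w_2)$ gives $|D^2w_2(x)|\le C$. As $D^2V_2=0$ a.e. in $\{V_2=0\}$,
\begin{equation}\label{c11}
|D^2V_2|\le C\qquad\text{a.e. in }B'_{2r_1}.
\end{equation}

In Case B we need a scaled version. By the fundamental theorem of calculus, $\cF[V_2]=\mathcal LV_2-Q$, where $\mathcal L$ is a linear operator with leading matrix $a(\nabla w_2)$ and uniformly H\"older continuous coefficients. Thus $\mathcal LV_2=Q\chi_{\{V_2>0\}}$. Since $Q\in C^{1,\alpha-1}$,
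$$|Q|+r|\nabla Q|\le Cm(r)\ \text{ in }B'_{12r},\qquad m(r):=Q(0)+r|\nabla Q(0)|+r^\alpha .$$
The Harnack and Schauder estimates for $\mathcal L$, used as above, yield
\begin{equation}\label{c11b}
|D^2V_2|\le Cm(r)\qquad\text{a.e. in }B'_{2r}.
\end{equation}

\medskip
{\it Step 2. A bound for $\nabla Q(0)$ in Case B.} We claim that, if $r_1$ is small,
\begin{equation}\label{grad}
m(r)\le C\big(Q(0)+r^\alpha\big)\qquad\text{for }r\le r_1 .
\end{equation}
Let $p=\nabla Q(0)$, which we may assume to be nonzero. We have $\mathcal LV_2\le Q$, and $|a(\nabla w_2)-I|\le Cr$ in $B'_r$ by \eqref{c11}. Together with \eqref{c11b}, this gives
$$\Delta V_2\le p\cdot x+S\ \text{ in }B'_r,\qquad S:=C\big(Q(0)+r^\alpha+r\,m(r)\big).$$
Since $V_2\ge0$ on $\partial B'_r$, the maximum principle yields
$$V_2(x)\ge-(r^2-|x|^2)\Big(\frac{p\cdot x}{2N+2}+\frac S{2N-2}\Big)\qquad\text{in }B'_r .$$
On the other hand, $V_2(x)\le Cm(r)|x|^2$ by \eqref{c11b}. At $x=-trp/|p|$ with $0<t\le1/2$ we obtain
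$$t\,r|p|\le C(t^2+r)\,m(r)+C\big(Q(0)+r^\alpha\big).$$
We fix first $t$ and then $r_1$ so that $C(t^2+r_1)\le t/2$. The term $r|p|$ contained in $m(r)$ is then absorbed, and \eqref{grad} follows.

\medskip
{\it Step 3. Choice of the scale.} We define numbers $r,m$ and a modulus of continuity $\omega$.
\begin{itemize}
\item In Case A, let $r=r_1$ and $m=1$. Let $\omega(t)$ be the sum of $t/r_1$, $t^{\gamma_0}$, and a modulus of continuity of $D^2\psi$ independent of $x_0$.
\item In Case B, let $r=r_1\big((Q(0)+\delta)/C_1\big)^{1/\alpha}$, where the constant $C_1$ bounds $Q(0)+\delta$. Let $m=r^\alpha$ and $\omega(t)=mt/r$. Note that $m$ is comparable to $Q(0)+\delta$.
\end{itemize}
In both cases $m\ge c\delta$ and $\omega(t)\ge mt/r$. By Steps 1 and 2,
\begin{equation}\label{size}
|D^2V_2|\le Cm,\qquad|\nabla V_2|\le Cm|x|,\qquad V_2\le Cm|x|^2\qquad\text{in }B'_{2r}.
\end{equation}

Let $x,x'\in B'_{2r}$ with $|x-x'|\le t$. Suppose that $s,s',\xi,X$ are $O(m)$ and that $s-s'=O(mt)$. Then
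\begin{equation}\label{mod}
|\cF(x,s,\xi,X)-\cF(x',s',\xi,X)|\le C\omega(t).
\end{equation}
This is clear in Case A. In Case B, $\cF$ is Lipschitz in $s$, and \eqref{grad} gives
$$|\nabla_x\cF|\le|\nabla Q|+C\big(|\xi|+|X|+|s|^{\alpha-1}\big)\le Cr^{\alpha-1}=Cm/r .$$
We shall also use that $\cF$ is Lipschitz in $(\xi,X)$ on bounded sets.

Let $\eps>0$ be a small constant, and choose $\rho<r$ such that $\omega(\rho)=\eps^2\delta$. This is possible because $\omega(r)\ge m\ge c\delta$. Note that $m\rho\le\eps^2\delta r$.

\medskip
{\it Step 4. Comparison with translates.} We claim that
\begin{equation}\label{transl}
V_1(0)\ge V_2(y)\qquad\text{for }|y|\le\rho .
\end{equation}
Let $\varphi(x)=V_2(x+y)-\eps\delta|x|^2$. Since $V_1\ge V_2$, on $\partial B'_r$ we have
$$\varphi-V_1\le Cmr\rho-\eps\delta r^2\le(C\eps^2-\eps)\delta r^2<0 .$$
If \eqref{transl} fails, then $\varphi-V_1$ has a positive maximum at some $x\in B'_r$. At this point
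$$V_2(x+y)>V_1(x)\ge V_2(x)\ge0 .$$
So $\varphi$ is $C^2$ near $x$, $\cF[V_2](x+y)=0$, and $V_2(x+y)-V_1(x)=O(m\rho)$. By \eqref{visc} and \eqref{mod},
$$-\delta\ge\cF(x,V_1(x),\nabla\varphi(x),D^2\varphi(x))\ge-C\omega(\rho)-C\eps\delta\ge-C\eps\delta .$$
This is false for small $\eps$, which proves \eqref{transl}.

\medskip
{\it Step 5. Nondegeneracy.} We claim that
\begin{equation}\label{nondeg}
V_1(0)\ge c\,(Q(0)+\delta)\rho^2 .
\end{equation}
Suppose first that $Q(0)\ge\delta/2$. In $\mathcal O=B'_\rho\cap\{V_2>0\}$, estimates \eqref{size} and \eqref{mod} give
$$a(\nabla w_2):D^2V_2=-\cF(x,V_2,\nabla V_2,0)\ge Q(0)-C\eps^2\delta\ge Q(0)/2 .$$
For $x_1\in\mathcal O$, the function $V_2-cQ(0)|x-x_1|^2$ is therefore a subsolution in $\mathcal O$. It is positive at $x_1$, hence at some point of $\partial\mathcal O$, and this point must lie on $\partial B'_\rho$. Letting $x_1\to0$ we get $\max_{\partial B'_\rho}V_2\ge cQ(0)\rho^2$. Now \eqref{transl} gives \eqref{nondeg}.

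Suppose next that $Q(0)<\delta/2$, and let $\varphi=\eps\delta(\rho^2-|x|^2)$. At a positive maximum point of $\varphi-V_1$ in $B'_\rho$ we would have $0\le V_1\le\eps\delta\rho^2\le Cm\rho$. Then \eqref{visc} and \eqref{mod} would give $-\delta\ge-Q(0)-C\eps\delta$, which is false for small $\eps$. Hence $V_1(0)\ge\eps\delta\rho^2$, and \eqref{nondeg} holds again.

\medskip
{\it Conclusion.} In Case A, $\rho$ depends only on $\delta$, and $V_1(0)\ge c\delta\rho^2$. Under \eqref{alpha} with $\alpha\le1$ we have $\rho\ge c\delta^{1/\alpha}$, as required. In Case B, $\rho=\eps^2\delta r^{1-\alpha}$ and $r\ge c\delta^{1/\alpha}$. Since $\alpha\le2$,
\[
V_1(0)\ge c\,r^\alpha\rho^2\ge c\,\delta^2r^{2-\alpha}\ge c\,\delta^{1+2/\alpha}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{boundary}}

\begin{proof}
Let $\varrho$ be a radius for the exterior ball condition of $\Omega$. Suppose that $E_1$ and $U$ are nonempty, and let $d=\dist(E_1,U)$. We show that
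\begin{equation}\label{sep}
d\ge\min\big\{\eta(\delta),\ \varrho,\ c\,\delta^{1/\gamma_0}\big\}.
\end{equation}
Assume that $d<\min\{\eta(\delta),\varrho\}$.

\medskip
{\it The distance is attained only in the interior.} Let $x\in\overline U$ satisfy $\dist(x,E_1)=d$, and suppose that $x\in\partial\Omega$. By Lemma \ref{gap}, $x\notin\overline{E_2}$. So $d>0$, and $\overline U$ coincides with $\overline\Omega$ near $x$. If $p\in\overline{E_1}$ is a point nearest to $x$, then $x$ is a local minimum point of $|\cdot-p|$ in $\overline\Omega$. This forces $p=x+d\nu(x)\notin\overline\Omega$, a contradiction. Hence $x\in\Omega$.

\medskip
{\it Sliding.} By compactness, we can choose $y\in\R^N$, with $|y|$ arbitrarily close to $d$, such that $E'=E_1+y$ meets $U$ and $G=E'\cap U\Subset\Omega$. The set $G$ is open and nonempty. Near $\overline G$ we have $E_2\cup G=E_2\cup E'$ and $E'\setminus G=E'\cap E_2$, up to null sets. By the minimality of $E_2$, the submodularity of the perimeter near $\overline G$, and the minimality of $E_1$,
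$$\lambda_2\int_Gf\le P(E_2\cup G)-P(E_2)\le P(E')-P(E'\setminus G)\le\lambda_1\int_Gf(x-y)\,dx .$$
Hence $\delta\le C|y|^{\gamma_0}$, and \eqref{sep} follows.

\medskip
{\it End of the proof.} We apply \eqref{sep} to all pairs of rational levels. Outside a null set, $\Lambda(x')-\Lambda(x)>\delta$ then implies that $|x-x'|$ is at least the right-hand side of \eqref{sep}, for every rational $\delta>0$. So $\Lambda$ has a uniformly continuous representative. Under \eqref{alpha} the right-hand side of \eqref{sep} is at least $c\delta^{1+2/\alpha}$, and therefore
$$|\Lambda(x)-\Lambda(x')|\le C|x-x'|^{\frac\alpha{2+\alpha}}.$$
Finally, $\Lambda$ takes its values in $[h(\|u\|_\infty),\lambda^*]$. On this interval $h^{-1}$ is continuous, and it is Lipschitz if $h'$ is continuous and negative.
\end{proof}

\section{Extensions and examples}\label{final}

\subsection{The total variation flow}
Let $\Omega$ be bounded and Lipschitz. Let $\mathcal E(w)$ be either $|Dw|(\Omega)$ (Neumann problem) or $|Dw|(\Omega)+\int_{\partial\Omega}|w|$ (Dirichlet problem). Let $u(t)$ be the gradient flow of $\mathcal E$ in $L^2(\Omega)$, that is, the solution of $u_t=\Delta_1u$ studied in \cite{ACM}.

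\begin{theorem}
Let $u(0)\in BV(\Omega)\cap L^2(\Omega)$. For $0\le s<t$ there is a Borel function $\theta:\Omega\to[0,1]$ such that $D^su(t)=\theta\,D^su(s)$. If $u(0)\in W^{1,q}_\loc(\Omega')$ for an open set $\Omega'\subset\Omega$ and $1\le q<\infty$, then $u(t)\in W^{1,q}_\loc(\Omega')$ for all $t>0$.
\end{theorem}

\begin{proof}
By the semigroup property we may take $s=0$. Let $\tau=t/n$ and $u^0=u(0)$, and let $u^j$ minimize $\mathcal E(w)+\frac1{2\tau}\|w-u^{j-1}\|_{L^2}^2$. Then (see \cite{ACM})
$$\Delta_1u^j=\frac{u^j-u^{j-1}}\tau,\qquad\mathcal E(u^j)\le\mathcal E(u^0),\qquad u^n\to u(t)\ \text{ in }L^2(\Omega)\text{ as }n\to\infty .$$
The error in \eqref{sing} is proportional to $\tau$. Summing over $j$ and letting $n\to\infty$ gives
$$\int\zeta^2\,d\Psi_k(D_eu(t))\le\int\zeta^2\,d\Psi_k(D_eu^0)+\frac{2t}k\|\nabla\zeta\|_\infty^2\,\mathcal E(u^0).$$
Letting $k\to\infty$ we obtain \eqref{dir} for $u(t)$ and $u^0$. This implies the first claim, and the second one for $q=1$.

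For $q>1$ we iterate \eqref{lq} with $\mu=M=1/\tau$ and with $\eta$ supported in a ball of $\Omega'$. We get
$$\|\eta^2(\partial_eu^n)^+\|_{L^q}\le\|\eta^2(\partial_eu^0)^+\|_{L^q}+C_q\,t\,\big\||\nabla\eta|^2\big\|_{L^q}$$
for all $e$, and we let $n\to\infty$.
\end{proof}

\subsection{Anisotropic operators}
Theorem \ref{main} remains true if $|Du|$ is replaced by $\phi(Du)$, where $\phi$ is a norm of class $C^2$ outside the origin. The constant in (ii) then depends also on $\phi$. The field is now required to satisfy $z\cdot\xi\le\phi(\xi)$ for all $\xi$, and $(z,Du)=\phi(Du)$.

Indeed, take $F_\eps=\phi*\rho_\eps+\frac\eps2|\cdot|^2$, where $\rho_\eps$ is an even mollifier at scale $\eps$. Then $\phi\le\phi*\rho_\eps\le\phi+C\eps$, and \eqref{hess} holds with $C/|\xi|$ in place of $1/|\xi|$. Nothing else about $F_\eps$ was used in Lemmas \ref{approx} and \ref{key}. Some smoothness of $\phi$ is needed, since the $\ell^1$ norm can create new jumps (\cite{LMM}).

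\subsection{Optimality}

\begin{example}\label{ex1}
Let $\Omega=B_2$. Let $u$ be a positive, radially nonincreasing function which is constant in $B_1$ and bounded away from zero. Set $z=-x$ in $B_1$ and $z=-x/|x|$ elsewhere. Then $(z,Du)=|Du|$ and $[z,\nu]=-1$, so $u$ solves \eqref{pb} with $f=-\Div z/h(u)$. In $\{1<|x|<2\}$ we have
$$-\log h(u)=\log f+\log\frac{|x|}{N-1}.$$
The profile of $u$ is arbitrary there, and it may be a Cantor function. So $\theta=1$ is attained, and there is no gain of regularity.
\end{example}

In the next two examples $f=1$ and $h(s)=1/s$. We use the following observation. Suppose that $\Lambda\in C(\overline\Omega)$ and that $\partial\Omega$ is $C^2$ near $x_0$. If $\lambda>\Lambda(x_0)$, then $E_\lambda=\Omega$ near $x_0$, and inward variations give $\cM\psi\le\lambda$ there. Hence
\begin{equation}\label{lower}
\Lambda(x_0)\ge\cM\psi(0).
\end{equation}

\begin{example}\label{ex2}
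Let $0<\alpha\le2$, and consider near $0$ the graph of
$$\psi(x)=1-\sqrt{1-|x|^2}-|x|^{2+\alpha}.$$
We complete it to the boundary of a convex body of revolution $\Omega$, in such a way that away from the origin $\partial\Omega$ is smooth and its principal curvatures are less than $1$. We take $\Omega$ so large that $P(\Omega)/|\Omega|<N-1$. Then $\partial\Omega\in\mathcal C^{2+\alpha}$, and $\partial\Omega\in C^\infty$ if $\alpha=2$. By Theorem \ref{boundary} and \eqref{lower}, $\Lambda(0)\ge N-1$.

For small $\rho$, replace the term $|x|^{2+\alpha}$ in $B'_\rho$ by the smaller function
$$\rho^{2+\alpha}+\tfrac{2+\alpha}2\rho^\alpha(|x|^2-\rho^2).$$
This defines a convex $C^{1,1}$ set $D\subset\Omega$ whose lowest point is $x_\rho=\frac\alpha2\rho^{2+\alpha}e_N$. The modified term has Hessian at least $c\max\{|x|,\rho\}^\alpha I$ and gradient at most $C|x|\max\{|x|,\rho\}^\alpha$. So the sum of the principal curvatures of $\partial D$ is at most $\kappa=N-1-c\rho^\alpha$.

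By \cite[Theorem 9]{ACC}, a bounded convex $C^{1,1}$ set $D$ satisfies \eqref{inner} whenever $\kappa$ bounds both $P(D)/|D|$ and the sum of its principal curvatures. Thus $\Lambda\le\kappa$ in $\overline D$, and
$$\Lambda(0)-\Lambda(x_\rho)\ge c\rho^\alpha\ge c\,|x_\rho|^{\frac\alpha{2+\alpha}} .$$
So the exponent in Theorem \ref{boundary} cannot be improved.
\end{example}

\begin{example}\label{ex3}
Let $N=2$. Let $T$ be a bounded convex polygon with infinitely many sides, circumscribed about $B_3$, and let $\Omega=T+B_1$. This is a convex $C^{1,1}$ domain containing $B_4$, so $\Lambda\le1/2$ in $B_4$ by Lemma \ref{levels}. The boundary of $\Omega$ contains arcs of curvature $1$ which accumulate at a point of $\partial B_4$. If $\Lambda$ were continuous on $\overline\Omega$, then \eqref{lower} would give $\Lambda\ge1$ on these arcs, a contradiction. Hence $u\notin C(\overline\Omega)$.
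\end{example}

\end{document}
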